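\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=610pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rp}{\mathbb R_+}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}
\title[Moore path models of identity types]
{A short construction of the\\ Moore path models of identity types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg and Garner proved that every path object category is a
homotopy-theoretic, and hence a categorical, model of Martin-L\"of's identity
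types, and that Moore paths make topological spaces and simplicial sets into
path object categories. We give a short, self-contained proof of these results,
for the same models.

The main simplification is to regard a Moore path of length $\ell$ as a function
of the factorisations $\ell=ab$ in a \emph{monoid of lengths}. The path object
axioms then come from the monoid laws and a gluing property. For spaces this
property is the pasting lemma, and for simplicial sets it is an evident fact
about cutting a word in two. The passage from path objects to type theory is
made by a few explicit formulas in generalised elements.
\end{abstract}

\maketitle

\section{Introduction}

Awodey and Warren~\cite{AW} observed that the rules for identity types resemble
the axioms of a weak factorisation system. A dependent type behaves like a
fibration, its identity type like a factorisation of the diagonal, and the
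elimination rule like a lifting property. To obtain a model, one must choose the
factorisations and liftings compatibly with substitution. Van den Berg and
Garner~\cite{BG} showed how to do so with Moore paths, and the purpose of this
paper is to simplify their proof.

Their result has three parts. The first, Theorem~\ref{thmA} below, says that a
\emph{homotopy-theoretic model} interprets identity types, with the strong
elimination rule and stably under substitution. The second, Theorem~\ref{thmB},
says that every \emph{path object category} is a homotopy-theoretic model. The
third, Theorem~\ref{thmC}, says that topological spaces and simplicial sets are
path object categories. As bare existence statements the last two would be
empty, since one can always take the path object of $X$ to be $X$. We therefore
prove them with the path objects, fibrations and identity types of~\cite{BG}.

Our main simplification concerns the third part. In~\cite{BG}, a simplicial Moore
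path is a string of simplices glued according to a \emph{traversal}. One has to
construct an action of the simplicial operators on such strings, and then check
that each operation on paths respects it; for the contraction of a path onto its
endpoint this is a delicate calculation. We start instead from a monoid $L$ with
involution, and define a path of length $\ell\in L$ to be a function $u(a,b)$ of
the pairs with $ab=\ell$. Reversal and contraction are then
\[
 u^\circ(a,b)=u(b^\circ,a^\circ),\qquad (\eta u)(a,b)(c,d)=u(ac,d),
\]
and composition is inverse to cutting a path in two. These formulas define
morphisms in any category where they make sense, so there is no simpliciality or
continuity to check. Taking $L$ to be the half-line gives the topological model,
and taking it to be a simplicial monoid of words gives the simplicial one.

The closest earlier work is that of van den Berg and Faber~\cite[\S9]{BF}. They
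describe simplicial Moore paths by a polynomial functor, built from an internal
poset of traversals, and use it to verify a longer list of equations than is
needed here. Our functor is that polynomial functor, and the idea of using it is
theirs. What we add is that the polynomial is the multiplication of a monoid, and
that only three elementary properties of this monoid matter. Traversals then play
no part in verifying the axioms, and the same verification covers spaces. Orton
and Pitts~\cite{OP} construct Moore paths from a totally ordered abelian group in
a topos, using minima and truncated subtraction. This does not cover the
simplicial lengths, which do not commute. Working with both halves of a
factorisation removes the need for order, subtraction and commutativity. Our
gluing property is an internal form of Levi's lemma on words~\cite{Levi}.

For the second part we keep the underlying constructions of~\cite{BG}, in
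particular the three-fold composite that makes the identity type a fibration.
We write them as formulas in a transport operation, in the manner of~\cite{OP},
but using only finite limits. Functoriality can then be read off from the
formulas. We need neither a calculus of homotopies nor path object structures on
slices and functor categories, and one of the contraction axioms turns out to be
unused. The first part is short already, and we include its proof, following
\cite{BG}, for completeness.

We claim no new models, and we do not revisit the groupoid, chain complex and
interval models, which predate~\cite{BG}. Other routes to stable identity types
are given in~\cite{AH,Cav,GL,LW,Swan}; these start from different hypotheses and
do not treat an arbitrary path object category. North~\cite{North} works with a
more general notion of Moore path, but obtains only weak stability.

Section~\ref{sec:models} recalls the notions of model and proves the first part.
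Section~\ref{sec:poc} gives the axioms for a path object category,
Section~\ref{sec:htm} proves the second part, and Section~\ref{sec:lengths}
proves the third. Beyond elementary category theory, we use only the exponential
law for locally compact Hausdorff spaces and the local cartesian closure of
simplicial sets.

\section{Models of identity types}\label{sec:models}

In this section we define categorical and homotopy-theoretic models, and show
that the second kind gives rise to the first. Throughout the paper $\E$ is a
finitely complete category. A \emph{square} $(h,k)\colon f\to g$ is a pair of maps
with $gh=kf$.

\subsection{Categorical models}
A \emph{type category}~\cite{Pitts} is a category with a collection $\Ty(\Gamma)$
of \emph{types} for each object $\Gamma$. Each $A\in\Ty(\Gamma)$ has a projection
$\pi_A\colon\Gamma.A\to\Gamma$, and for each $f\colon\Delta\to\Gamma$ there is
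given a type $A[f]\in\Ty(\Delta)$ and a pullback square
$(f^+,f)\colon\pi_{A[f]}\to\pi_A$. We put $A^+=A[\pi_A]$, so that
$\Gamma.A.A^+=\Gamma.A\times_\Gamma\Gamma.A$.

\begin{Defn}
A \emph{categorical model of identity types} is a type category with the
following data for each $A\in\Ty(\Gamma)$.
\begin{itemize}
\item A type $\Id_A\in\Ty(\Gamma.A.A^+)$, and a map
$\refl_A\colon\Gamma.A\to\Gamma.A.A^+.\Id_A$ lying over the diagonal.
\item For each $D=\Gamma.A.A^+.\Id_A.B_1\dots B_n$ with $n\geq0$, each
$C\in\Ty(D)$ and each square $(d,1_D)\colon\refl^+\to\pi_C$, a diagonal filler
$J(d)$. Here $\refl^+$ is the pullback of $\refl_A$ to $D$.
\end{itemize}
For each $f\colon\Delta\to\Gamma$ we require that $\Id_A[f^{++}]=\Id_{A[f]}$, and
that $\refl$ and $J$ commute with the maps induced by $f$.
\end{Defn}

As in~\cite{BG}, substitution need not be strictly functorial, and canonically
isomorphic pullbacks are identified. Remark~\ref{split} removes this convention.

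\subsection{Cloven weak factorisation systems}
Suppose that each $f\colon X\to Y$ in $\E$ has a chosen factorisation
$X\xrightarrow{\lambda_f}Pf\xrightarrow{\rho_f}Y$, and that each square
$(h,k)\colon f\to g$ induces, functorially, a map $P(h,k)\colon Pf\to Pg$ with
$P(h,k)\lambda_f=\lambda_gh$ and $\rho_gP(h,k)=k\rho_f$.

\begin{Defn}
A \emph{cloven $\LL$-map} is a map $f$ together with $\xi\colon Y\to Pf$ such that
$\xi f=\lambda_f$ and $\rho_f\xi=1$. A \emph{cloven $\RR$-map} is a map $f$
together with $p\colon Pf\to X$ such that $p\lambda_f=1$ and $fp=\rho_f$. A square
$(h,k)$ between such maps is an \emph{$\LL$-morphism} if $P(h,k)\xi=\xi'k$,
respectively an \emph{$\RR$-morphism} if $hp=p'P(h,k)$. The factorisation is a
\emph{cloven weak factorisation system} if each $\lambda_f$ is given the structure
of a cloven $\LL$-map, and each $\rho_f$ that of a cloven $\RR$-map.
\end{Defn}

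A square $(h,k)$ from a cloven $\LL$-map to a cloven $\RR$-map has the
\emph{canonical filler} $F(h,k)=p\,P(h,k)\,\xi$.

\begin{Lemma}\label{basic}
\textup{(i)} We have $F(h,k)\,b=F(ha,kb)$ for any $\LL$-morphism $(a,b)$, and
$c\,F(h,k)=F(ch,ek)$ for any $\RR$-morphism $(c,e)$, whenever the composites are
defined.

\textup{(ii)} If $(h,k)\colon y\to x$ is a pullback square and $(x,p)$ is a cloven
$\RR$-map, then exactly one cloven $\RR$-map structure on $y$ makes $(h,k)$ an
$\RR$-morphism.
\end{Lemma}

\begin{proof}
Part (i) is the functoriality of $P$. In (ii) the structure must be the map
$(\rho_y,\,pP(h,k))$ into the pullback, and its composite with $\lambda_y$ is
$(y,h)$, which is the identity.
\end{proof}

\subsection{Homotopy-theoretic models}
\begin{Defn}
A \emph{homotopy-theoretic model of identity types} is a cloven weak
factorisation system on $\E$ with the following further structure.
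\begin{itemize}
\item[(H1)] For each cloven $\RR$-map $x\colon X\to\Gamma$, a factorisation
$X\xrightarrow{i_x}I(x)\xrightarrow{j_x}X\times_\Gamma X$ of the diagonal into a
cloven $\LL$-map and a cloven $\RR$-map. Each $\RR$-morphism
$(h,k)\colon x'\to x$ induces, functorially, a map $I(h,k)$ for which
$(h,I(h,k))\colon i_{x'}\to i_x$ is an $\LL$-morphism and
$(I(h,k),h\times_kh)\colon j_{x'}\to j_x$ is an $\RR$-morphism.
\item[(H2)] If $(h,k)$ is a pullback, then so is the square $j_{x'}\to j_x$.
\item[(H3)] For each pullback $\bar\imath$ of a cloven $\LL$-map $i$ along a
cloven $\RR$-map $f$, a cloven $\LL$-map structure on $\bar\imath$. An
$\LL$-morphism $i'\to i$ and an $\RR$-morphism $f'\to f$ which agree on codomains
induce an $\LL$-morphism $\bar\imath'\to\bar\imath$.
\end{itemize}
Conditions (H1) and (H2) give a \emph{stable functorial choice of diagonal
factorisations}, and (H3) is the \emph{functorial Frobenius property}.
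\end{Defn}

\begin{Thm}\label{thmA}
Every homotopy-theoretic model of identity types is a categorical model, in which
the types over $\Gamma$ are the cloven $\RR$-maps into $\Gamma$.
\end{Thm}

\begin{proof}
Substitution is given by Lemma~\ref{basic}(ii). If $A$ is the cloven $\RR$-map
$x$, put $\Id_A=j_x$ and $\refl_A=i_x$. Then $n$ uses of (H3) make $\refl^+$ a
cloven $\LL$-map, and we put $J(d)=F(d,1)$.

Let primes denote substitution along $f\colon\Delta\to\Gamma$. The square
$x'\to x$ is a pullback and an $\RR$-morphism, hence so is $j_{x'}\to j_x$, by
(H1) and (H2). So $\Id_{A'}=\Id_A[f^{++}]$ by the uniqueness in
Lemma~\ref{basic}(ii). By (H1), the square $i_{x'}\to i_x$ commutes, which is the
stability of $\refl$, and it is an $\LL$-morphism. Each $\pi_{B_m'}\to\pi_{B_m}$
is an $\RR$-morphism, so $n$ uses of (H3) give an $\LL$-morphism
$(a,b)\colon(\refl')^+\to\refl^+$. We also have an $\RR$-morphism
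$(c,b)\colon\pi_{C'}\to\pi_C$, and $cd'=da$ by the definition of $d'$. Now
Lemma~\ref{basic}(i) gives
\[ J(d)\,b=F(da,b)=F(cd',b)=c\,J(d').\qedhere \]
\end{proof}

\begin{Rk}\label{split}
The model can be made split by the device of local universes~\cite{LW}. Take a
type over $\Gamma$ to be a pair $A=(k,x)$, with $k\colon\Gamma\to U$ a map and
$x\colon X\to U$ a cloven $\RR$-map. Let $\pi_A$ be a chosen pullback of $x$ along
$k$, and put $A[f]=(kf,x)$. Let $\Id_A$ be the pair consisting of the canonical
map $\Gamma.A.A^+\to X\times_UX$ and $j_x$. Then substitution is strictly
functorial, and $\Id_A[f^{++}]=\Id_{A[f]}$ literally. By (H1) and (H2),
$\pi_{\Id_A}$ is isomorphic to $j_{\pi_A}$, naturally in $\Gamma$, so $\refl$ and
$J$ carry over, together with their stability.
\end{Rk}

\section{Path object categories}\label{sec:poc}

We now recall the axioms of~\cite{BG}, written in generalised elements. Thus
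$a\in X$ means a map $V\to X$ from an arbitrary \emph{stage} $V$. By the Yoneda
lemma, any construction on elements which is natural in $V$ defines a morphism.

\subsection{Paths and constant paths}\leavevmode

\smallskip\noindent\textsc{Axiom 1.} There is a pullback-preserving functor
$M\colon\E\to\E$, and $MX$ is, naturally in $X$, the object of arrows of an
internal category on $X$ with an involution.
\smallskip

We call $u\in MX$ a \emph{path} from its source $su$ to its target $tu$. We write
$ra$ for the identity, or \emph{trivial path}, at $a$, and $u\cdot v$ for the
composite when $tu=sv$. The involution $u\mapsto u^\circ$ exchanges source and
target, fixes trivial paths, and satisfies $u^{\circ\circ}=u$ and
$(u\cdot v)^\circ=v^\circ\cdot u^\circ$. A path in a pullback $A\times_CB$ is a
pair of paths in $A$ and $B$ with the same image in $C$, and the operations act
componentwise. The \emph{length} $|u|\in M1$ is the image of $u$ under the map
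$X\to1$, so $|Mf(u)|=|u|$.

\smallskip\noindent\textsc{Axiom 2.} The functor $M$ has a strength, for which
the operations of Axiom~1 are strong. That is, there is a natural map
${\otimes}\colon MX\times Y\to M(X\times Y)$ with $M\pi_1(u\otimes y)=u$ and
$(u\otimes y)\otimes z=u\otimes(y,z)$, such that
\begin{gather*}
s(u\otimes y)=(su,y),\qquad t(u\otimes y)=(tu,y),\qquad ra\otimes y=r(a,y),\\
(u\cdot v)\otimes y=(u\otimes y)\cdot(v\otimes y),\qquad
u^\circ\otimes y=(u\otimes y)^\circ.
\end{gather*}

For $\ell\in M1$ and $a\in X$, the \emph{constant path} of length $\ell$ at $a$ is
$\kappa(\ell,a)=M\pi_2(\ell\otimes a)$. By naturality and Axiom~2,
\begin{gather}
Mf\,\kappa(\ell,a)=\kappa(\ell,fa),\qquad |\kappa(\ell,a)|=\ell,\qquad
s\kappa(\ell,a)=t\kappa(\ell,a)=a,\label{K1}\\
\kappa(|rb|,a)=ra,\quad\
\kappa(\ell,a)\cdot\kappa(\ell',a)=\kappa(\ell\cdot\ell',a),\quad\
\kappa(\ell,a)^\circ=\kappa(\ell^\circ,a).\label{K2}
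\end{gather}
In particular $\kappa\colon M1\times X\to MX$ is monic.

\subsection{Contraction}\leavevmode

\smallskip\noindent\textsc{Axiom 3.} There is a natural map
$\eta\colon MX\to MMX$ which is strong, meaning that
$\eta(u\otimes y)=M({\otimes})(\eta u\otimes y)$, and which satisfies
\begin{gather}
s(\eta u)=u,\qquad t(\eta u)=r(tu),\qquad \eta(ra)=r(ra),\label{E1}\\
Mt(\eta u)=\kappa(|u|,tu),\label{E2}\\
Ms(\eta u)=u.\label{E3}
\end{gather}

Applying $MM\pi_2$ to the strength equation for $u=\ell\in M1$ gives
\begin{equation}\label{K3}
\eta\,\kappa(\ell,a)=M\kappa(\eta\ell\otimes a).
\end{equation}

\begin{Defn}
A \emph{path object category} is a finitely complete category with the structure
of Axioms~1--3. In such a category, a \emph{strong deformation retraction} for
$f\colon X\to Y$ consists of maps $e\colon Y\to X$ and $\theta\colon Y\to MY$ with
\[ ef=1,\qquad s\theta=1,\qquad t\theta=fe,\qquad \theta f=rf. \]
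Given $x\colon X\to\Gamma$, a path $u\in MX$ is \emph{vertical} over
$c\in\Gamma$ if $Mx(u)$ is a constant path at $c$.
\end{Defn}

\begin{Thm}\label{thmB}
Every path object category is a homotopy-theoretic model of identity types, and
hence a categorical model. The cloven $\LL$-maps are the maps equipped with a
strong deformation retraction, and $I(x)$ is the object of vertical paths for $x$.
\end{Thm}

\section{From path objects to homotopy-theoretic models}\label{sec:htm}

In this section we fix a path object category and prove Theorem~\ref{thmB}. We
construct the cloven weak factorisation system, then the diagonal factorisations,
and finally the Frobenius structure.

\subsection{The factorisation}
For $f\colon X\to Y$, put
\begin{gather*}
Pf=\{(\psi,a)\in MY\times X: t\psi=fa\},\\
\lambda_f(a)=(rfa,a),\qquad \rho_f(\psi,a)=s\psi,\qquad
P(h,k)(\psi,a)=(Mk(\psi),ha).
\end{gather*}
This is a functorial factorisation. A cloven $\LL$-map structure
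$\xi=(\theta,e)\colon Y\to Pf$ is exactly a strong deformation retraction, and an
$\LL$-morphism is a square which commutes with $e$ and $\theta$. A cloven
$\RR$-map structure is a \emph{transport} operation $\psi^*a=p(\psi,a)$ with
\[ f(\psi^*a)=s\psi,\qquad (rfa)^*a=a, \]
and $(h,k)$ is an $\RR$-morphism when $h(\psi^*a)=(Mk(\psi))^*(ha)$.

\begin{Prop}\label{wfs}
This factorisation underlies a cloven weak factorisation system.
\end{Prop}

\begin{proof}
A transport for $\rho_f$ is $\omega^*(\psi,a)=(\omega\cdot\psi,a)$. For
$\lambda_f$, take the retraction $(\psi,a)\mapsto a$ and put
\begin{equation}\label{theta}
\theta_f(\psi,a)=\bigl(\eta\psi,\ \kappa(|\psi|,a)\bigr).
\end{equation}
This is a path in $Pf$, since
$Mt(\eta\psi)=\kappa(|\psi|,fa)=Mf\,\kappa(|\psi|,a)$. By \eqref{K1}, \eqref{K2}
and \eqref{E1}, it runs from $(\psi,a)$ to $\lambda_fa$, and is trivial when
$\psi=rfa$.
\end{proof}

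\subsection{The diagonal}
Let $(x,p)\colon X\to\Gamma$ be a cloven $\RR$-map, and let $I(x)\subseteq MX$ be
the pullback of $\kappa\colon M1\times\Gamma\to M\Gamma$ along $Mx$. Its elements
are the vertical paths. By~\eqref{K1}, both ends of a path vertical over $c$ lie
over $c$. By~\eqref{K2}, vertical paths include the trivial ones and are closed
under composition and reversal. So we may factorise the diagonal as
\[ X\xrightarrow{\ i_x=r\ }I(x)\xrightarrow{\ j_x=(s,t)\ }X\times_\Gamma X. \]
For any square $(h,k)\colon x'\to x$, the map $Mh$ preserves vertical paths, and
we let $I(h,k)$ be its restriction.

\begin{Prop}\label{diag}
These factorisations carry structure satisfying \textup{(H1)} and \textup{(H2)}.
\end{Prop}

\begin{proof}
\emph{The map $i_x$.} Since $M$ preserves pullbacks, $MI(x)$ is the subobject of
$MMX$ on which $MMx$ factors through $M\kappa$. If $Mx(u)=\kappa(\ell,c)$, then
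\[ MMx(\eta u)=\eta\,\kappa(\ell,c)=M\kappa(\eta\ell\otimes c) \]
by~\eqref{K3}. So $\eta$ restricts to a map $I(x)\to MI(x)$, and by~\eqref{E1} the
pair $(t,\eta)$ is a strong deformation retraction for $i_x$.

\emph{The map $j_x$.} We need two ways of making vertical paths. First, define
$q\colon MX\to X$ by $q(w)=(Mx(w^\circ))^*(sw)$, so that $xq=xt$ and $qr=1$. For
$u\in MX$ with $Mx(u)=\psi$, put
\begin{equation}\label{flat}
u^\flat=Mq\bigl(\eta(u^\circ)\bigr).
\end{equation}
By~\eqref{E1}, this runs from $q(u^\circ)=\psi^*(tu)$ to $q(rsu)=su$, and is
trivial when $u$ is. It is vertical, because $xq=xt$ and \eqref{E2} give
$Mx(u^\flat)=Mx\,Mt\,\eta(u^\circ)=\kappa(|u^\circ|,xsu)$.

Second, let $\psi$ be a path in $\Gamma$, and let $\chi$ be vertical over $t\psi$,
of length $\ell$. Then $Mt\,\kappa(\ell,\psi)=\kappa(\ell,t\psi)=Mx(\chi)$, so
$(\kappa(\ell,\psi),\chi)$ is a path in $Px$. Put
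\begin{equation}\label{push}
\psi^*\chi=Mp\bigl(\kappa(\ell,\psi),\ \chi\bigr).
\end{equation}
This runs from $\psi^*(s\chi)$ to $\psi^*(t\chi)$. It is vertical, because
$xp=\rho_x$ gives $Mx(\psi^*\chi)=Ms\,\kappa(\ell,\psi)=\kappa(\ell,s\psi)$. If
$\psi$ is trivial then $\kappa(\ell,\psi)=Mr(Mx(\chi))$, and so
$\psi^*\chi=Mp\,M\lambda_x(\chi)=\chi$.

Now an element of $Pj_x$ consists of paths $u,v\in MX$ with a common image $\psi$
in $\Gamma$, and a vertical path $\chi$ from $tu$ to $tv$. Define transport by
\begin{equation}\label{three}
(u,v)^*\chi=\bigl((u^\flat)^\circ\cdot\psi^*\chi\bigr)\cdot v^\flat.
\end{equation}
This is a vertical path $su\to\psi^*(tu)\to\psi^*(tv)\to sv$, and it equals $\chi$
when $u$ and $v$ are trivial. So $j_x$ is a cloven $\RR$-map.

\emph{Functoriality.} Let $(h,k)\colon x'\to x$ be an $\RR$-morphism. Naturality
of $t$ and $\eta$ makes $i_{x'}\to i_x$ an $\LL$-morphism. The equation
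$hp'=pP(h,k)$ gives $hq'=q\,Mh$. Hence $Mh(u^\flat)=(Mh(u))^\flat$
by~\eqref{flat}, and $Mh(\psi^*\chi)=(Mk(\psi))^*(Mh(\chi))$ by~\eqref{push}. So
$Mh$ preserves~\eqref{three}, and $j_{x'}\to j_x$ is an $\RR$-morphism.

\emph{Stability.} Suppose that $X'=\Gamma'\times_\Gamma X$. A path in $X'$ is a
pair $(\omega,u)$ with $Mk(\omega)=Mx(u)$. It is vertical over $c'$ just when
$\omega=\kappa(|u|,c')$, so such paths correspond to the paths $u$ which are
vertical over $kc'$. Thus $I(x')=\Gamma'\times_\Gamma I(x)$. Since also
$X'\times_{\Gamma'}X'=\Gamma'\times_\Gamma(X\times_\Gamma X)$, the square
$j_{x'}\to j_x$ is a pullback.
\end{proof}

\subsection{The Frobenius property}
\begin{Prop}\label{frob}
The cloven weak factorisation system of Proposition~\ref{wfs} carries structure
satisfying \textup{(H3)}.
\end{Prop}

\begin{proof}
Let $(f,p)\colon B\to A$ be a cloven $\RR$-map, let $i\colon X\to A$ have a strong
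deformation retraction $(e,\theta)$, and let
$\bar\imath\colon B\times_AX\to B$ be the projection. For $b\in B$, the path
$\psi_b=(\theta fb)^\circ$ runs from $iefb$ to $fb$. Using~\eqref{theta}, put
\[
\bar e(b)=(\psi_b^*b,\ efb),\qquad
\bar\theta(b)=\bigl(Mp\,\theta_f(\psi_b,b)\bigr)^\circ.
\]
Then $\bar e(b)\in B\times_AX$, and $\bar\theta(b)$ runs from $p\lambda_fb=b$ to
$\psi_b^*b=\bar\imath\bar e(b)$. If $fb=ia$ then $\psi_b$ is trivial, so
$\bar e(b)=(b,a)$ and $\bar\theta(b)=rb$. Thus $(\bar e,\bar\theta)$ is a strong
deformation retraction for $\bar\imath$. Its formulas involve only $f$, $p$, $e$,
$\theta$ and the natural maps $\eta$, $\kappa$ and $(-)^\circ$. They are therefore
preserved by an $\LL$-morphism and an $\RR$-morphism which agree on codomains.
\end{proof}

Propositions~\ref{wfs}, \ref{diag} and~\ref{frob}, with Theorem~\ref{thmA}, prove
Theorem~\ref{thmB}.

\begin{Rk}
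We have not used associativity or the law for $(u\cdot v)^\circ$, so the proof
also gives the refinement in~\cite{BG} which drops them. Nor have we used
equation~\eqref{E3}.
\end{Rk}

\section{The topological and simplicial path object categories}\label{sec:lengths}

In this last section we construct path object categories from monoids, and apply
the construction twice.

\subsection{Monoids of lengths}
Our aim is the following.

\begin{Thm}\label{thmC}
The categories of topological spaces and of simplicial sets are path object
categories, with $MX$ the object of topological, respectively simplicial, Moore
paths in $X$.
\end{Thm}

Let $L$ be a monoid in $\E$, with unit $\eps$ and with an involution satisfying
$(ab)^\circ=b^\circ a^\circ$ and $\eps^\circ=\eps$. For $\ell\colon V\to L$, let
$C(\ell)\to V$ be the pullback along $\ell$ of the multiplication
$L\times L\to L$. Its elements are the \emph{cuts} of $\ell$: the pairs $(a,b)$
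with $ab=\ell$. It has two sections, the \emph{first cut} $(\eps,\ell)$ and the
\emph{last cut} $(\ell,\eps)$.

\begin{Defn}
We call $L$ a \emph{monoid of lengths} if the following hold.
\begin{itemize}
\item[(L1)] For each $X$ there is an object $MX$ such that maps $V\to MX$
correspond, naturally in $V$, to pairs of maps $\ell\colon V\to L$ and
$u\colon C(\ell)\to X$.
\item[(L2)] If $ab=\eps$ then $a=b=\eps$.
\item[(L3)] For all $\ell,\ell'\colon V\to L$, the maps
\[
C(\ell)\xrightarrow{(a,b)\mapsto(a,\,b\ell')}C(\ell\ell')
\xleftarrow{(\ell a,\,b)\leftarrow\!\shortmid(a,b)}C(\ell')
\]
exhibit $C(\ell\ell')$ as the pushout of the last cut $V\to C(\ell)$ and the first
cut $V\to C(\ell')$.
\end{itemize}
\end{Defn}

\begin{Prop}\label{monoid}
A monoid of lengths makes $\E$ a path object category, with the path objects of
\textup{(L1)}.
\end{Prop}

\begin{proof}
A path is specified by its length and by its value at each cut. For a path $u$ of
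length $\ell$, put $su=u(\eps,\ell)$ and $tu=u(\ell,\eps)$. Define
\begin{align*}
(Mf(u))(a,b)&=f(u(a,b)) &&\text{of length }\ell,\\
(u\otimes y)(a,b)&=(u(a,b),y) &&\text{of length }\ell,\\
(rx)(a,b)&=x &&\text{of length }\eps,\\
u^\circ(a,b)&=u(b^\circ,a^\circ) &&\text{of length }\ell^\circ,\\
(\eta u)(a,b)(c,d)&=u(ac,d) &&\text{of length }\ell,
\end{align*}
where the path $(\eta u)(a,b)$ has length $b$. If $v$ has length $\ell'$ and
$sv=tu$, then by (L3) there is a unique path $u\cdot v$ of length $\ell\ell'$ with
\begin{equation}\label{comp}
(u\cdot v)(a,b\ell')=u(a,b),\qquad (u\cdot v)(\ell a,b)=v(a,b).
\end{equation}
All these operations are natural in the stage and in $X$; for composition this
follows from uniqueness. Note that $M1=L$, and that $\kappa(\ell,x)$ is the path
of length $\ell$ with every value $x$.

\emph{Axiom 1.} We have $\E(V,MX)=\coprod_\ell\E(C(\ell),X)$, and a coproduct of
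representable functors preserves pullbacks; hence so does $M$. By~\eqref{comp},
$u\cdot v$ runs from $su$ to $tv$. By (L2), $\eps$ has only one cut, so $u$
satisfies the equations which define $r(su)\cdot u$ and $u\cdot r(tu)$. For
composable $u,v,w$ of lengths $\ell,\ell',\ell''$, both bracketings take the
values $u(a,b)$, $v(a,b)$ and $w(a,b)$ at the cuts $(a,b\ell'\ell'')$,
$(\ell a,b\ell'')$ and $(\ell\ell'a,b)$ respectively. So they are equal, by two
uses of (L3). Reversal is visibly an involution which exchanges endpoints and
fixes trivial paths. Finally,
\[
(u\cdot v)^\circ(a,b\ell^\circ)=v(b^\circ,a^\circ),\qquad
(u\cdot v)^\circ(\ell'^{\,\circ}a,b)=u(b^\circ,a^\circ),
\]
and these are the equations which define $v^\circ\cdot u^\circ$.

\emph{Axiom 2.} The operation $-\otimes y$ keeps the length and pairs each value
with $y$. So each equation holds by comparing values, using the uniqueness
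in~\eqref{comp} for composites.

\emph{Axiom 3.} In the definition of $\eta u$, setting $(a,b)=(\eps,\ell)$ gives
$s(\eta u)=u$. Setting $(a,b)=(\ell,\eps)$ gives $t(\eta u)=r(tu)$, by (L2).
Setting $(c,d)=(\eps,b)$ gives the value $u(a,b)$, which is~\eqref{E3}. Setting
$(c,d)=(b,\eps)$ gives the value $u(\ell,\eps)=tu$, which is~\eqref{E2}. By (L2),
$\eta(rx)$ has length $\eps$ and sole value $rx$. Lastly, $\eta(u\otimes y)$ and
$M({\otimes})(\eta u\otimes y)$ have the same lengths, and both take the value
$(u(ac,d),y)$ at $(a,b)$ and $(c,d)$.
\end{proof}

\subsection{Topological spaces}
Let $\Rp=[0,\infty)$. The \emph{Moore path space} of $X$ is the subspace of
$\Rp\times X^{\Rp}$ consisting of the pairs $(\ell,\phi)$ with $\phi$ constant on
$[\ell,\infty)$, where $X^{\Rp}$ has the compact-open topology.

\begin{Prop}\label{top}
Under addition, with the identity as involution, $\Rp$ is a monoid of lengths in
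topological spaces, and $MX$ is the Moore path space.
\end{Prop}

\begin{proof}
Here $C(\ell)\cong\{(v,a)\in V\times\Rp: a\leq\ell(v)\}$. Since $\Rp$ is locally
compact Hausdorff, a map from $V$ to the Moore path space is a pair of continuous
maps $\ell\colon V\to\Rp$ and $\phi\colon V\times\Rp\to X$ such that $\phi$ is
unchanged by precomposition with $(v,a)\mapsto(v,\min(a,\ell(v)))$. The latter is
a continuous retraction onto $C(\ell)$, so $\phi$ amounts to a map $C(\ell)\to X$.
This proves (L1), and (L2) is clear. The two maps in (L3) are homeomorphisms onto
the closed subspaces $a\leq\ell(v)$ and $a\geq\ell(v)$. These cover
$C(\ell+\ell')$ and meet in the given copy of $V$, so (L3) is the pasting lemma.
\end{proof}

\subsection{Simplicial sets}
Let $L_n$ be the monoid of finite words in the letters $i$ and $i^\circ$, for
$i\in[n]=\{0,\dots,n\}$. Its involution reverses a word and exchanges $i$ with
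$i^\circ$. For monotone $\alpha\colon[m]\to[n]$, let $\alpha^*\colon L_n\to L_m$
be the involution-preserving homomorphism with
\[ \alpha^*i=\text{the elements of $\alpha^{-1}(i)$, listed in increasing order.} \]
If $\beta$ is monotone, then listing $\beta^{-1}(j)$ for the successive
$j\in\alpha^{-1}(i)$ lists $(\alpha\beta)^{-1}(i)$ in increasing order. So
$(\alpha\beta)^*=\beta^*\alpha^*$, and $L$ is a simplicial monoid with involution.

\begin{Prop}\label{sset}
$L$ is a monoid of lengths in simplicial sets.
\end{Prop}

\begin{proof}
Simplicial sets are locally cartesian closed. So for (L1) we may take $MX\to L$
to be the dependent product of $L\times L\times X\to L\times L$ along the
multiplication. Limits and colimits are computed degreewise, so (L2) and (L3) may
be checked over each simplex of $V$, where they are statements about words. The
empty word has just one cut. A cut of $\ell\ell'$ is a cut of $\ell$ or a cut of
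$\ell'$, and is both only when it falls between the two words.
\end{proof}

Thus simplicial sets form a path object category, and it remains only to
recognise its paths. Let $\delta_i\colon[n]\to[n+1]$ omit $i$, and let
$\sigma_i\colon[n+1]\to[n]$ repeat $i$. In~\cite[\S7.1]{BG}, an
\emph{$n$-dimensional Moore path} in $X$ is a list $\zeta_0,\dots,\zeta_k$ of
$n$-simplices, with consecutive terms joined by labelled \emph{steps}. A step
labelled $(i,-)$, for $i\in[n]$, is an $(n+1)$-simplex $\phi$ leading from
$\phi\delta_i$ to $\phi\delta_{i+1}$. A step labelled $(i,+)$ is the same, taken
backwards. An operator $\alpha\colon[m]\to[n]$ replaces a step $\phi$ labelled
$(i,-)$ by the steps $\phi g_j$ labelled $(j,-)$, for $j\in\alpha^{-1}(i)$ in
increasing order, where
\begin{equation}\label{gj}
g_j(z)=\alpha(z)\ \text{ for }z\leq j,\qquad
g_j(z)=\alpha(z-1)+1\ \text{ for }z>j.
\end{equation}
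It acts on steps labelled $(i,+)$ by the reverse of this rule.

\begin{Prop}\label{compare}
$MX$ is the simplicial set of Moore paths in $X$, with $i$ and $i^\circ$
corresponding to the labels $(i,-)$ and $(i,+)$.
\end{Prop}

\begin{proof}
Regard the letter $i\in L_n$ as a map $\Delta^n\to L$. An $m$-simplex of $C(i)$ is
a monotone $\alpha\colon[m]\to[n]$ with a division of $\alpha^{-1}(i)$ into an
initial and a final segment. Sending these segments to $i$ and $i+1$, we see that
this is the same as a monotone $\beta\colon[m]\to[n+1]$ with
$\sigma_i\beta=\alpha$. The cut corresponding to $\beta$ is
$(\beta^*i,\beta^*(i+1))$, so the bijection is natural in $[m]$. Thus
$C(i)\cong\Delta^{n+1}$, with first cut $\delta_i$ and last cut $\delta_{i+1}$.

Hence a path of length $i$ is a step labelled $(i,-)$, and a path of length
$i^\circ$ is the reverse of one. By (L2), a path of empty length is an
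$n$-simplex. By (L3), any other path is uniquely a composite of one-letter paths.
So $(MX)_n$ is the set of $n$-dimensional Moore paths.

Simplicial operators preserve endpoints, composites and reversal, so it suffices
to compare their actions on a step $\phi$ of length $i$. Its image under $\alpha$
has length $\alpha^*i$. The step of this image at the letter $j$ is its value at
the top simplex of $C(j)\cong\Delta^{m+1}$, which is the cut $(j,j+1)$ of
$\sigma_j^*j$. Inside the word $(\alpha\sigma_j)^*i$, this cut falls between $j$
and $j+1$, and so corresponds to the map $\beta=g_j$ of~\eqref{gj}. The step is
therefore $\phi g_j$.
\end{proof}

Propositions~\ref{monoid}, \ref{top}, \ref{sset} and~\ref{compare} prove
Theorem~\ref{thmC}.

\begin{Cor}
Topological spaces and simplicial sets are homotopy-theoretic and categorical
models of identity types. Every object is a closed type, and the identity proofs
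between terms of a closed type are the Moore homotopies between them.
\end{Cor}

\begin{proof}
Combine Theorems~\ref{thmB} and~\ref{thmC}. The map $x\colon X\to1$ has the
transport $\psi^*a=a$. Every path in $1$ is constant, so $I(x)=MX$.
\end{proof}

\end{document}
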